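\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}

\title{Quantum Singularities in Dynamical Spacetimes without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Horowitz--Marolf test asks whether waves evolve uniquely near a timelike singularity when no boundary condition is imposed there. We extend the test to spacetimes that need have no Killing or conformal Killing vector, and apply it to Kasner-type singularities whose exponents vary both in time and from point to point. For a Klein-Gordon field of any mass and coupling, we prove that the singularity is healed if an explicit function $\nu^2$ of the exponents and the coupling is everywhere at least one. We prove the converse whenever $\nu^2$ has a smooth nonnegative square root, and without that restriction in spherical symmetry. It follows that under the dominant energy condition a minimally coupled field heals no singularity of this class. The thresholds of Helliwell and Konkowski for conformally static spacetimes appear as special cases.
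\end{abstract}

\section{Introduction}

A spacetime is classically singular when some freely falling particle has a history of finite length that cannot be continued \cite{HE}. If the singularity is timelike, predictability is also at stake, since the field equations need not say what comes out of it.

Wald \cite{Wald} and Horowitz and Marolf \cite{HM} turned this observation into a test. Near some timelike singularities of static spacetimes, square integrability by itself selects one evolution for each scalar wave packet. Such a singularity is said to be healed. Helliwell and Konkowski \cite{HK} carried the test over to spherically symmetric, conformally static spacetimes. They found the couplings for which a massless field heals a power-law singularity, and asked for a more general understanding of which singularities can be healed.

These treatments use a symmetry to reduce the wave equation to one time-independent operator. Ishibashi and Hosoya \cite{IH} pointed out that the singularities of most interest for cosmic censorship have no timelike Killing or conformal Killing vector, and recent work still regards the method as unavailable for time-dependent geometries \cite{MGH}.

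Here we do without the symmetry. We treat massive and massless fields near singularities whose power-law exponents are smooth functions of time and of position on the singularity. The outcome is a pointwise criterion, Theorem 2 below. Its proof must supply both existence and uniqueness, because neither separation of variables nor the spectral theorem applies. The usual energy estimate also fails, since the time derivative of $r^{q(t)}$ contains the unbounded factor $\log r$.

\section{Quantum singularities in static and conformally static spacetimes}

In a static spacetime the Klein-Gordon equation reads $\ddot u+Au=0$, with $A$ symmetric on $C_0^\infty(\Sigma)\subset L^2(\Sigma)$ for a static slice $\Sigma$. The spacetime is called quantum mechanically nonsingular if $A$ is essentially self-adjoint \cite{HM}. With spherical symmetry one studies radial operators $-d^2/dx^2+V(x)$. The potential is limit circle (LC) at the singularity $x=0$ if all solutions of the eigenvalue equation are square integrable there, and limit point (LP) otherwise. A boundary condition is needed only in the LC case.

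\head{Theorem 1} (\cite{RS}, Theorem X.10). \emph{Let $V$ be continuous and positive near zero. It is LP at zero if $V\ge\frac34x^{-2}$ near zero, and LC if $V\le(\frac34-\epsilon)x^{-2}$ near zero for some $\epsilon>0$.}
\medskip

\noindent For $V=(\nu^2-\frac14)x^{-2}$ the dividing line is thus $\nu^2=1$. Helliwell and Konkowski \cite{HK} applied this to the metrics
\begin{equation}\label{HKmetric}
ds^2=a^2(t)\left(-f^2dt^2+f^{-2}dr^2+S^2d\Omega^2\right),\qquad f\sim r^n,\quad S\sim r^m,
\end{equation}
where $f$ and $S$ depend on $r$ only and we have put the singularity at $r=0$. For a massless field with coupling $\xi$, and for $n<1/2$, $n+m<1$, they found
\begin{equation}\label{HKV}
V\sim\frac{m(2n+m-1)-2\xi\,[\,m(3m-2)+n(2n-1)+4nm\,]}{(1-2n)^2x^2}.
\end{equation}

Several other works are close to ours. Blau, Frank, and Weiss \cite{BFW} showed that static, spherically symmetric power-law singularities obeying the strict dominant energy condition are not healed. Seggev \cite{Seggev} considered stationary spacetimes. Nenciu and Nenciu \cite{NN} and Prandi, Rizzi, and Seri \cite{PRS} gave sufficient conditions for essential self-adjointness of time-independent operators with no spatial symmetry. Warnick \cite{Warnick} solved boundary value problems on nonstationary, asymptotically anti-de Sitter spacetimes, for a constant index $\nu$. Hintz \cite{Hintz} proved existence and uniqueness in weighted Sobolev spaces near timelike curves of cone points, allowing time-dependent inverse-square potentials. In the last two works the powers of $r$ in the metric are fixed. We know of no earlier criterion for exponents that change with time.

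Our proofs borrow the weighted estimates of \cite{NN,PRS}, the twisted energy and the approximation by finite cylinders of \cite{Warnick}, the uniqueness argument of Yudovich \cite{Yudovich}, and the hole-filling device of Widman \cite{Widman}. That a logarithm in the coefficients of a wave equation costs derivatives at a finite rate goes back to Colombini, De Giorgi, and Spagnolo \cite{CDS}.

\section{Quantum singularities in dynamical spacetimes}

Let $I$ be a compact time interval, and consider on $I\times\Sigma$ a smooth metric
\begin{equation}
ds^2=-N^2dt^2+h_{ij}\,dx^idx^j,
\end{equation}
where $N$ and $h_{ij}$ may depend on all four coordinates. We take $\Sigma$ to be the interior of an orientable manifold $\bar\Sigma$ whose compact boundary $Y$ marks the singularity. In place of the LP condition at infinity we assume that light reaches no other edge of space: for each compact $K\subset\bar\Sigma$ there is a compact $K'\subset\bar\Sigma$ such that causal curves meeting $I\times K$ stay in $I\times K'$.

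The test field, which we may take to be real, obeys
\begin{equation}\label{KG}
\cK\Phi\equiv(\Box-\xi R-M^2)\Phi=0 .
\end{equation}
Put $u=(\sqrt h/N)^{1/2}\Phi$, so that $\int u^2d^3x$ is the squared norm used in \cite{HM}. Multiplying Eq.~(\ref{KG}) by $-N^2(\sqrt h/N)^{1/2}$ gives
\begin{equation}\label{At}
\ddot u+A(t)u=0,
\end{equation}
where $A(t)$ is elliptic and symmetric on $C_0^\infty(\Sigma)$.

\head{Definition.} \emph{A solution on $J\times\Sigma$ is square integrable if $u\in C^2(J;L^2(K))$ for every compact $K\subset\bar\Sigma$. The spacetime is quantum mechanically nonsingular if, for every compact interval $J\subset I$ and every $t_0\in J$, any initial data in $C_0^\infty(\Sigma)$ at time $t_0$ are attained by exactly one square integrable solution on $J\times\Sigma$. Otherwise it is quantum mechanically singular.}
\medskip

No condition is placed at $Y$, and the energy is not required to be finite. When $A$ is independent of time and bounded below, each of its semibounded self-adjoint extensions produces solutions of this kind, so the definition asks the question that Horowitz and Marolf asked. When $A$ depends on time, self-adjointness at each instant does not by itself provide an evolution, because the domains may change.

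Let $K$ be a compact subset of $\bar\Sigma$ containing a neighborhood of $Y$ and the supports of the data and of any source. By the domain of dependence property in the smooth region, the solution vanishes outside $K'$. We can therefore cut $\bar\Sigma$ off beyond $K'$ and cap it smoothly without changing the problem. In the proofs we take $\bar\Sigma$ to be compact.

\section{A class of dynamical spacetimes}

Use coordinates $(t,r,y)$ on a collar $I\times(0,r_0]\times Y$, with $r_0<1/e$, and write $D=r\partial_r$. Let $\cS^s$ be the set of smooth functions that are $O(r^s)$ together with all their derivatives along $\partial_t$, $D$, and vector fields on $Y$. The \emph{remainders} are the elements of $\E=\bigcup_{s>0}\cS^s$. Multiplication by $\log r$ preserves $\E$, and $r^{q(t,y)}\in\E$ if $q$ is smooth and positive.

We consider metrics that in the collar take the form
\begin{equation}\label{metric}
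ds^2=-(1+\gamma_{00})(\omega^0)^2+\sum_{i,j=1}^3(\delta_{ij}+\gamma_{ij})\,\omega^i\omega^j,\qquad \gamma_{00},\gamma_{ij}\in\E,
\end{equation}
\[
\omega^0=F_0r^{q_0}dt,\qquad \omega^a=F_ar^{q_a}\theta^a\ \ (a=1,2),\qquad \omega^3=F_3r^{q_3}\,dr/r .
\]
The $F_A>0$ and the $q_A$ are smooth functions of $(t,y)$. The coframe $\theta^1,\theta^2$ on $Y$ is independent of $t$ and $r$, and its dual frame is $X_1,X_2$. Only $\omega^0$, $\omega^3$, and $(\omega^1)^2+(\omega^2)^2$ need be globally defined; the coframe may be chosen separately on finitely many closed patches. We assume
\begin{equation}
q_3>0,\qquad p_A\equiv q_A/q_3<1\quad(A=0,1,2).
\end{equation}
To leading order the proper distance from the singularity is $Z=F_3r^{q_3}/q_3$, and the $p_A(t,y)$ are the local Kasner exponents with respect to $Z$. The condition $p_0<1$ makes the singularity timelike. Set
\[
P=p_0+p_1+p_2,\qquad Q=p_0^2+p_1^2+p_2^2,\qquad \kappa=q_3-q_0>0,\qquad \kappa_a=q_3-q_a>0 .
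\]
Below, $\cR$ stands for any operator of order at most two in $\partial_t,D,X_a$ with coefficients in $\E$.

\head{Lemma 1.} \emph{Let $S_\perp=p_1+p_2$. Up to remainders, the scalar curvature and the orthonormal components of the Einstein tensor are given by}
\[
Z^2R=2P-P^2-Q,\qquad Z^2G_{00}=S_\perp-S_\perp^2+p_1p_2,\qquad Z^2G_{33}=p_0S_\perp+p_1p_2 .
\]
\emph{Moreover $(q_3Z)^2\,\Box=D^2+q_3(P-1)D+\cR$.}

\step{Proof.} Let $V_A$ be the frame dual to $\omega^A$. Then $ZV_3=D/q_3$ and $V_3Z=1$. For $A\le2$, $ZV_A$ is a remainder times $\partial_t$ or $X_a$, because $\kappa,\kappa_a>0$, and $V_AZ\in\E$. For $A,B\le2$ it follows that
\[
Z[V_3,V_A]=-p_AV_A+\E\,V_3,\qquad Z[V_A,V_B]=\E\,V_A+\E\,V_B .
\]
The frame components of the metric differ from the Minkowski values by remainders. By the Koszul formula, $Z$ times each connection coefficient differs by a remainder from its value for
\[
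dz^2-z^{2p_0}dt^2+z^{2p_1}dy_1^2+z^{2p_2}dy_2^2
\]
with constant exponents equal to the local ones. Each $ZV_A$ maps remainders, and smooth functions of $(t,y)$, into $\E$. Hence the same comparison holds for $Z^2$ times the curvature and for the coefficients of $Z^2\Box$. The stated expressions are those of the constant-exponent metric. \done

Since $Z^2M^2\in\E$, Lemma 1 gives
\begin{equation}\label{normal}
(q_3Z)^2\cK=(D-\sigma)^2-\kappa^2\nu^2+\cR,\qquad \sigma=\tfrac12q_3(1-P),
\end{equation}
where
\begin{equation}\label{nu}
\nu^2(t,y)=\frac{(P-1)^2+4\xi\,(2P-P^2-Q)}{4(1-p_0)^2}.
\end{equation}
The function $\nu^2$ may be negative, and it does not involve the mass. Our main result is the following.

\head{Theorem 2.} \emph{Let the metric have the form (\ref{metric}) near the singularity, and let $M$ and $\xi$ be real.}

\emph{(a) If $\nu^2\ge1$ everywhere on $I\times Y$, the spacetime is quantum mechanically nonsingular. The solutions are smooth, and the Klein-Gordon product of any two is conserved.}

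\emph{(b) If $\nu^2<1$ at some point, and $\nu^2$ is the square of a smooth function $\nu\ge0$, the spacetime is quantum mechanically singular. Indeed, vanishing initial data at a suitable time admit an infinite-dimensional space of square integrable solutions.}

\emph{(c) If $\nu^2<1$ at some point, and the metric in the collar is spherically or toroidally symmetric with orbits $Y$, the spacetime is quantum mechanically singular.}
\medskip

\noindent The square root required in (b) exists, for example, if $\nu^2>0$ everywhere or if $\nu^2\equiv0$.

\section{The limit point and limit circle cases}

Until we come to part (c), $\nu\ge0$ is smooth. Put $\Lambda=\kappa\nu$, choose a smooth $\psi>0$ equal to $r^{\sigma+\Lambda}$ in the collar, and write $\Phi=\psi w$. By Eq.~(\ref{normal}),
\begin{equation}\label{Lop}
\cL\equiv(q_3Z)^2\psi^{-1}\cK\,\psi=D(D+2\Lambda)+\cR .
\end{equation}
Let $\mu=\psi^2\sqrt h/N$, $k^{ij}=N^2h^{ij}$, and $W=-N^2\psi^{-1}\cK\psi$. Then $u=\mu^{1/2}w$, and the equation $\ddot u+A(t)u=f$ becomes
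\begin{equation}\label{weq}
\partial_t(\mu\dot w)-\partial_i(\mu k^{ij}\partial_jw)+\mu Ww=\mu^{1/2}f .
\end{equation}
We treat $\mu$ as a density on $\Sigma$, and take lengths and inner products of gradients with $k^{ij}$. At each time let
\[
\|v\|_0^2=\int\mu v^2,\qquad \|v\|_1^2=\int\mu\,(v^2+|\nabla v|^2).
\]
In the collar define
\[
\lambda=\frac{F_0F_1F_2}{F_3}\,r^{2\Lambda}\,\frac{dr}r\,\theta^1\theta^2,\qquad
|\partial v|^2=(Dv)^2+\sum_{a}\frac{F_3^2}{F_a^2}\,r^{2\kappa_a}(X_av)^2 .
\]

Fix $\delta>0$ so small that $\kappa,\kappa_a\ge4\delta$ and that the finitely many remainders in Eqs.~(\ref{metric}) and (\ref{Lop}) lie in $\cS^{5\delta}$. Since $W=-N^2(q_3Z)^{-2}\cR1$, substitution gives
\begin{equation}\label{size}
\mu\asymp r^{2\kappa}\lambda,\qquad \mu|\nabla v|^2=(1+O(r^{4\delta}))\,|\partial v|^2\lambda,\qquad |\partial_t^i(\mu W)|\le C_ir^{4\delta}\lambda .
\end{equation}
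Here $\asymp$ means equality up to a factor bounded above and below. Let $L=|\log r|$ in the collar and $L=1$ outside it. Because the $X_a$ do not depend on time,
\begin{equation}\label{tder}
|\partial_t^i\mu|\le C_iL^i\mu,\qquad |\partial_t^i(\mu k^{jl})\,\partial_jv\,\partial_lv'|\le C_iL^i\mu\,|\nabla v||\nabla v'| .
\end{equation}

Let $\Sigma_\epsilon$ be $\Sigma$ with the region $r\le\epsilon$ removed, where $0\le\epsilon\le r_0/4$. Integrate $r^{2\delta+2\Lambda}v^2\,dr/r$ by parts over $(\epsilon,r_0)$ at fixed $y$. The boundary term at $\epsilon$ has the favorable sign, so $\int r^{2\delta}v^2\lambda\le C\|v\|_1^2$. Therefore
\begin{equation}\label{hardy}
\int_{\epsilon<r<\rho}r^{4\delta}v^2\lambda\le C\rho^{2\delta}\|v\|_1^2 ,
\end{equation}
with the norm taken over $\Sigma_\epsilon$ and $C$ independent of $\epsilon$. If $v$ vanishes at $r=r_0$, then $\|v\|_1$ may be replaced by $\|\nabla v\|_0$. Taking $\rho$ small, we find a constant $C_1$ with
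\begin{equation}\label{coerc}
\int\mu\,(|\nabla v|^2+(W+C_1)v^2)\ge\tfrac12\|v\|_1^2 .
\end{equation}
Finally, $\chi_\rho=\chi(r/\rho)$ denotes a smooth cutoff equal to $0$ for $r\le\rho$ and to $1$ for $r\ge2\rho$ and outside the collar.

We begin with uniqueness. When $\nu\ge1$, square integrability forces the field to decay at the singularity.

\head{Lemma 2.} \emph{Let $\nu\ge1$, and let $\tilde W$ be smooth with $|\mu\tilde W|\le Cr^{4\delta}\lambda$ in the collar. Suppose that at a fixed time $-\partial_i(\mu k^{ij}\partial_jw)+\mu\tilde Ww=\mu g$, with $\|w\|_0$ and $\|g\|_0$ finite. Then}
\begin{equation}\label{agmon}
\|w\|_1^2+\int_{r<r_0}r^{2\delta-2\kappa}\,(w^2+|\partial w|^2)\,\lambda\le C\,(\|w\|_0^2+\|g\|_0^2).
\end{equation}

\step{Proof.} By elliptic regularity $w\in H^2_{\rm loc}$. For Lipschitz $\varphi$ of compact support,
\begin{equation}\label{ims}
\int\mu\left(|\nabla(\varphi w)|^2+\tilde W\varphi^2w^2\right)=\int\mu g\varphi^2w+\int\mu|\nabla\varphi|^2w^2 .
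\end{equation}
Let $v$ have compact support in $0<r\le2r_1$, and put $\tilde v=r^\Lambda v$. Then
\[
\int(Dv)^2r^{2\Lambda}\frac{dr}r=\int\left[(D\tilde v)^2+\Lambda^2\tilde v^2\right]\frac{dr}r,\qquad
\int(D\tilde v)^2\frac{dr}r\ge\int\frac{\tilde v^2}{4L^2}\frac{dr}r ,
\]
the second being Hardy's inequality in the variable $L$. The error in Eq.~(\ref{size}) costs at most $Cr^{4\delta}[(D\tilde v)^2+\tilde v^2]$. So for small $r_1$,
\begin{equation}\label{sharp}
\int\mu\,(|\nabla v|^2+\tilde Wv^2)\ge\int\left(\Lambda^2+\frac1{8L^2}-Cr^{4\delta}\right)v^2\lambda .
\end{equation}
For $2\epsilon<\rho<r_1$ take
\[
\varphi=\chi_\epsilon(1-\chi_{r_1})\,b,\qquad b=r^{\delta/2-\kappa}\min\{1,(r/\rho)^{2\kappa-\delta/2}\}.
\]
We have $|Db|\le\kappa b\le\Lambda b$, which is where $\nu\ge1$ enters, and $|X_ab|\le CLb$. Hence $\mu|\nabla b|^2\le(\Lambda^2+Cr^{4\delta})b^2\lambda$, uniformly in $\rho$.

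The outer cutoff adds at most $C\|w\|_0^2$ to the right side of Eq.~(\ref{ims}). The inner cutoff acts where $b\le C_\rho r^\kappa$, so it adds at most $C_\rho\int_{r<2\epsilon}\mu w^2$, which vanishes as $\epsilon\to0$. The $\Lambda^2$ terms cancel between Eqs.~(\ref{ims}) and (\ref{sharp}). For small $r_1$ there remains
\[
\frac1{16}\int L^{-2}\varphi^2w^2\lambda\le\|g\|_0\|\varphi^2w\|_0+C\|w\|_0^2+o(1).
\]
Since $\mu\varphi^4\le Cr^\delta\varphi^2\lambda\le CL^{-2}\varphi^2\lambda$, the factor $\|\varphi^2w\|_0$ can be absorbed on the left. Letting $\epsilon\to0$ and then $\rho\to0$ bounds the $w^2$ term in Eq.~(\ref{agmon}).

Now use Eq.~(\ref{ims}) with $\varphi=\chi_\epsilon(1-\chi_{r_1})r^{\delta-\kappa}$. Here $\mu|\nabla\varphi|^2\le Cr^{2\delta-2\kappa}\lambda$, so every term but the first is already bounded, uniformly in $\epsilon$. This bounds the $|\partial w|^2$ term near $r=0$. The choice $\varphi=\chi_{r_1/2}$ covers the rest of $\Sigma$. \done

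\head{Lemma 3.} \emph{If $\nu\ge1$, a square integrable solution with vanishing initial data is zero. The Klein-Gordon product of two square integrable solutions is conserved.}

\step{Proof.} Any square integrable solution satisfies the hypotheses of Lemma 2, uniformly in $t$, with $g=-\mu^{-1/2}\ddot u$ and $\tilde W=W-\mu^{-1/2}\partial_t^2\mu^{1/2}$. It also lies in $H^2_{\rm loc}(J\times\Sigma)$, so local energy identities are valid.

Since $\kappa\ge4\delta$, Eq.~(\ref{agmon}) gives
\[
\int_{r<\rho}u^2\le C\rho^{14\delta},\qquad \int_{r<\rho}\mu|\nabla w|^2\le C\rho^{6\delta}.
\]
The norm of $\ddot u$ is bounded. Applying the inequality
\[
\sup\|\dot u\|^2\le C_J\sup\|u\|\,(\sup\|u\|+\sup\|\ddot u\|)
\]
in $L^2(r<\rho)$ gives $\int_{r<\rho}\dot u^2\le C\rho^{7\delta}$. Using $\mu\dot w^2\le2\dot u^2+CL^2u^2$ and summing over dyadic shells, we obtain
\begin{equation}\label{tail}
\int_{r<\rho}L\,\mu\,(\dot w^2+|\nabla w|^2)\le C\rho^{5\delta}.
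\end{equation}

Let $E=\int\mu(\dot w^2+|\nabla w|^2+(W+C_1)w^2)$. Insert $\chi_\epsilon$ in this integral and differentiate in time. The cutoff produces the flux $-2\int\mu\dot w\langle\nabla\chi_\epsilon,\nabla w\rangle$. Since $|\nabla\chi_\epsilon|\le Cr^{-\kappa}$, Eqs.~(\ref{agmon}) and (\ref{tail}) bound the flux by $C\epsilon^{5\delta/2}\epsilon^{-\delta}$, which tends to zero. The same estimates remove the flux of the Klein-Gordon product $\int\mu(w_1\dot w_2-w_2\dot w_1)$, so that product is conserved.

By Eqs.~(\ref{size})--(\ref{coerc}), the other terms in $\dot E$ are bounded by $CE+C\int L\mu(\dot w^2+|\nabla w|^2)$. Split the last integral at $r=\rho$. If $E(t_0)=0$, then for $t>t_0$ and all small $\rho$,
\[
E(t)\le C\int_{t_0}^t\left(|\log\rho|\,E+\rho^{5\delta}\right)dt',\qquad\text{so}\qquad E(t)\le C'\rho^{5\delta-C(t-t_0)} .
\]
Letting $\rho\to0$ shows that $E=0$ for $t-t_0<5\delta/C$. Finitely many such steps, in both time directions, cover $J$. \done

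To construct solutions we place a reflecting wall at $r=\epsilon$ and then remove it. The energy bound degenerates like a power of $\epsilon$, so we need to know that little of the energy lies near the wall. The next lemma shows this for all $\nu\ge0$, including the critical value $\nu=0$.

\head{Lemma 4.} \emph{There are constants $\eta\in(0,\delta]$ and $C$, independent of $t$ and $\epsilon>0$, with the following property. Let $w\in H^1(\Sigma_\epsilon)$, and suppose that}
\[
\Big|\int\mu\langle\nabla w,\nabla v\rangle\Big|\le B\rho^\eta\|\nabla v\|_0
\]
\emph{whenever $\epsilon\le\rho\le r_0/2$ and $v\in H^1(\Sigma_\epsilon)$ is supported in $r\le2\rho$. Then for $\epsilon\le\rho\le r_0$,}
\[
H(\rho)\equiv\int_{\epsilon<r<\rho}\mu|\nabla w|^2\le C\rho^{2\eta}\,(B^2+\|w\|_1^2).
\]

\step{Proof.} Let $\Delta=H(2\rho)-H(\rho)$, and let $\bar w(y)$ be the mean of $w$ over $\rho<r<2\rho$ with respect to $dr/r$. The $X_a$ commute with this mean, and $\int_0^{2\rho}r^{2\Lambda+2\kappa_a}dr/r\le C\rho^{2\Lambda+2\kappa_a}$. Therefore $\int_{r<2\rho}\mu|\nabla\bar w|^2\le C\Delta$. The Poincar\'e inequality in $r$ gives $\int_{\rho<r<2\rho}(w-\bar w)^2\lambda\le C\Delta$.

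Take $v=(1-\chi_\rho)(w-\bar w)$. Then $\nabla v$ differs from the restriction of $\nabla w$ to $r<\rho$ by a field of squared norm at most $C\Delta$. The hypothesis yields
\[
H(\rho)\le C\,(H(\rho)+\Delta)^{1/2}(\Delta^{1/2}+B\rho^\eta).
\]
Thus $H(\rho)\le C_2(\Delta+B^2\rho^{2\eta})$, with $C_2$ independent of $\eta$. Adding $C_2H(\rho)$ to both sides gives
\[
H(\rho)\le\frac{C_2}{1+C_2}\,H(2\rho)+B^2\rho^{2\eta}.
\]
Choose $\eta$ with $4^\eta C_2<1+C_2$ and iterate. \done

\head{Lemma 5.} \emph{Let $\nu\ge0$ be smooth, let $t_0$ be interior to $I$, and let $f\in C^\infty(I;L^2)$ vanish for $t\le t_0$. For each $k\ge2$ there is a solution $u\in C^k(I;L^2)$ of $\ddot u+A(t)u=f$ that vanishes for $t\le t_0$ and has $\|w(t)\|_1<\infty$ for all $t$.}

\step{Proof.} Let $\ell=|\log\epsilon|$. We write $X\lesssim X'$ for $X\le C\ell^CX'$, where $C$ may depend on the number of time derivatives but not on $\epsilon$, $\rho$, or the source.

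\step{Step 1: the problem with a wall.} On $\Sigma_\epsilon$ put
\[
\fm(w,v)=\int\mu wv,\qquad \fa(w,v)=\int\mu\,(\langle\nabla w,\nabla v\rangle+Wwv).
\]
By Eqs.~(\ref{size})--(\ref{hardy}), their $i$th time derivatives $\fm^{(i)}$ and $\fa^{(i)}$ are bounded by $C_i\ell^i$ in the norms $\|\cdot\|_0$ and $\|\cdot\|_1$, respectively. Consider the Neumann problem
\begin{equation}\label{wall}
\frac d{dt}\,\fm(\dot w,v)+\fa(w,v)=\cF(v)\qquad\text{for all }v\in H^1(\Sigma_\epsilon),
\end{equation}
where the functional $\cF$ is smooth in $t$, and both $w$ and $\cF$ vanish for $t\le t_0$. Differentiating $j$ times gives
\begin{equation}\label{diff}
\sum_{i=0}^{j+1}\binom{j+1}i\fm^{(i)}(w^{(j+2-i)},v)+\sum_{i=0}^j\binom ji\fa^{(i)}(w^{(j-i)},v)=\cF^{(j)}(v).
\end{equation}
Set $v=w^{(j+1)}$ and integrate from $t_0$ to $t$. In the $\cF$ term and in the $\fa^{(i)}$ terms with $i\ge1$, integrate by parts in time so as to replace $w^{(j+1)}$ by $w^{(j)}$. The result is
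\begin{align*}
&\fm(w^{(j+1)},w^{(j+1)})+\fa(w^{(j)},w^{(j)})\\
&\qquad=(2j+1)\int_{t_0}^t\left[\dot\fa(w^{(j)},w^{(j)})-\dot\fm(w^{(j+1)},w^{(j+1)})\right]dt'+\cdots .
\end{align*}
Let $E_j=\|w^{(j+1)}\|_0^2+\|w^{(j)}\|_1^2$, and let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_1$. Each omitted term, whether integrated or evaluated at $t$, is $\lesssim E_j^{1/2}$ times either $E_i^{1/2}$ with $i<j$, or $\|\cF^{(j)}\|_*$, or $\|\cF^{(j+1)}\|_*$. Add $C_1\|w^{(j)}\|_0^2$, whose derivative is at most $C\ell E_j$, and use Eq.~(\ref{coerc}) and Young's inequality:
\[
E_j(t)\le2C_0(j+1)\,\ell\int_{t_0}^tE_j\,dt'+C\ell^C\sup_{t'\le t}\Big(\sum_{i<j}E_i+\sum_{i\le j+1}\|\cF^{(i)}\|_*^2\Big).
\]
The constant $C_0$ is independent of $j$. Gronwall's inequality and induction on $j$ now give
\begin{equation}\label{growth}
E_j(t)^{1/2}\lesssim\epsilon^{-C_0(j+1)(t-t_0)}\max_{i\le j+1}\,\sup_{t'\le t}\|\cF^{(i)}\|_* .
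\end{equation}
The same estimates hold for Galerkin approximations. So Eq.~(\ref{wall}) has a solution that is smooth in $t$ with values in $H^1(\Sigma_\epsilon)$. Let $w_\epsilon$ be the solution for $\cF(v)=\int\mu^{1/2}fv$.

\step{Step 2: decay near the wall.} Restrict to $t\le t_0+\tau$, and put
\[
B=\epsilon^{-C_0(k+2)\tau}\|f\|_{C^{k+2}(I;L^2)} .
\]
By Eq.~(\ref{growth}), $E_j^{1/2}\lesssim B$ for $j\le k+1$. We claim that
\begin{equation}\label{decay}
\int_{\epsilon<r<\rho}\mu\left((w_\epsilon^{(j)})^2+|\nabla w_\epsilon^{(j)}|^2\right)\lesssim\rho^{2\eta}B^2\qquad(j\le k).
\end{equation}
The first term is covered by Eq.~(\ref{hardy}). For the second, use Eq.~(\ref{diff}) with $v$ supported in $r\le2\rho$. By Eq.~(\ref{hardy}), the terms containing $\fm^{(i)}$, $W$, or $f$ are $\lesssim B\rho^\delta\|\nabla v\|_0$. The gradient terms with $i\ge1$ are $\lesssim B\rho^\eta\|\nabla v\|_0$, by Eq.~(\ref{tder}) and induction on $j$. The only term left is $\int\mu\langle\nabla w_\epsilon^{(j)},\nabla v\rangle$, so Lemma 4 proves the claim.

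\step{Step 3: removing the wall.} Extend $v\in H^1(\Sigma_\epsilon)$ to $\tilde v\in H^1(\Sigma_{\epsilon/2})$ by the reflection $r\mapsto\epsilon^2/r$. The weights vary by bounded factors on $\epsilon/2<r<2\epsilon$, so $\|\tilde v\|_1\le C\|v\|_1$. Write $\tilde w=w_{\epsilon/2}$. On $\Sigma_\epsilon$ the difference $\tilde w-w_\epsilon$ solves Eq.~(\ref{wall}) with
\[
\cF(v)=\int_{\epsilon/2<r<\epsilon}\left[\mu^{1/2}f\tilde v-\partial_t(\mu\,\partial_t\tilde w)\,\tilde v-\mu\langle\nabla\tilde w,\nabla\tilde v\rangle-\mu W\tilde w\tilde v\right].
\]
By Eqs.~(\ref{hardy}) and (\ref{decay}), $\|\cF^{(i)}\|_*\lesssim\epsilon^\eta B$ for $i\le k$. Applying Eq.~(\ref{growth}) to the difference gives, for $j\le k-1$,
\[
E_j^{1/2}\lesssim\epsilon^{\eta-2C_0(k+1)\tau}\|f\|_{C^{k+2}(I;L^2)} .
\]
Choose
\begin{equation}\label{tau}
\tau=\tau_k=\frac\eta{4C_0(k+1)} ,
\end{equation}
so that the exponent is $\eta/2$. By Eq.~(\ref{decay}), the part of $\tilde w$ in the shell $\epsilon/2<r<\epsilon$ is at least as small. These bounds are summable along $\epsilon=2^{-n}r_0$.

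It follows that $\mu^{1/2}w_\epsilon$, extended by zero, converges in $C^k$ with values in $L^2$ for $t\le t_0+\tau_k$. The gradients, extended by zero, converge in $\|\cdot\|_0$. The limit solves Eq.~(\ref{weq}). Its $C^k$ norm and $\sup_t\|w\|_1$ are bounded by a constant times $\|f\|_{C^{k+2}(I;L^2)}$. By approximation the result extends to all $f\in C^{k+2}(I;L^2)$ that vanish for $t\le t_0$.

\step{Step 4: continuation.} Let $\zeta(t)$ be smooth, equal to $1$ for $t\le t_0+\tau_k/2$ and to $0$ for $t\ge t_0+3\tau_k/4$. After subtracting $\zeta u$, we are left with the source
\[
(1-\zeta)f-2\dot\zeta\dot u-\ddot\zeta u .
\]
This source is of class $C^{k-1}$ and vanishes for $t\le t_0+\tau_k/2$, so the construction can be repeated with $k-3$ in place of $k$. Each repetition costs three derivatives and advances the time by $\tau_k/2$. By Eq.~(\ref{tau}) and the divergence of the harmonic series, starting with enough derivatives we reach the end of $I$ with any prescribed number left. \done

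\head{Proof of Theorem 2(a).} Data in $C_0^\infty(\Sigma)$ have a smooth, compactly supported solution for a short time. Cut this solution off in time. The error is a smooth, compactly supported source that vanishes near $t_0$, and Lemma 5 and its time reverse remove it. This gives a solution in $C^k(I;L^2)$ for each $k$. By Lemma 3 these solutions coincide, are unique on every $J$, and conserve the Klein-Gordon product. Smoothness follows from elliptic regularity for $A(t)$. \done

\head{Proof of Theorem 2(b).} Choose $(t_*,y_*)$, with $t_*$ interior to $I$, at which $\Lambda_*<\kappa_*$. Choose $t_0<t_*$, also interior to $I$, and $\vartheta>0$ with $3\vartheta<\delta$ and $2\vartheta<\kappa_*-\Lambda_*$. Put $s_0=-2\Lambda_*-2\vartheta$. Let $\Omega$ be a compact neighborhood of $(t_*,y_*)$, lying in $t>t_0$, on which
\[
|2\Lambda-2\Lambda_*|\le\vartheta,\qquad \kappa+\Lambda+s_0>0 .
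\]
For any smooth $\beta(t,y)\not\equiv0$ supported in $\Omega$, set
\[
w_0=\beta\int_r^1x^{-2\Lambda}\,\frac{dx}x\ \in\ \cS^{s_0}.
\]
Then $D(D+2\Lambda)w_0=0$.

Given $w_n\in\cS^{s_n}$, choose $s_{n+1}\ne0$ in $[s_n+\delta,s_n+5\delta]$. Then $\cR w_n\in\cS^{s_{n+1}}$, and $s_{n+1}+2\Lambda\ge\delta-3\vartheta>0$ on $\Omega$. We solve
\[
D(D+2\Lambda)w_{n+1}=-\cR w_n
\]
in $\cS^{s_{n+1}}$ as follows. Invert $D+2\Lambda$ by $g\mapsto\int_0^r(x/r)^{2\Lambda}g\,dx/x$. Invert $D$ by integrating from $0$ if $s_{n+1}>0$, and from $r_0$ if $s_{n+1}<0$. Derivatives in $(t,y)$ only insert powers of $\log(x/r)$ into convergent integrals, and supports in $(t,y)$ are preserved.

Let $w_{\rm s}=(1-\chi_{r_0/2})(w_0+\dots+w_n)$ and $u_{\rm s}=\mu^{1/2}w_{\rm s}$. Since $\kappa+\Lambda+s_0>0$, we have $u_{\rm s}\in C^\infty(I;L^2)$. Since $\cL w_{\rm s}\in\cS^{s_n}$, the source
\[
f=\ddot u_{\rm s}+A(t)u_{\rm s}=-\mu^{1/2}N^2(q_3Z)^{-2}\cL w_{\rm s}
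\]
is also in $C^\infty(I;L^2)$ when $n$ is large. Let $u_{\rm r}$ be the solution that Lemma 5 provides for this source. Then $u_{\rm s}-u_{\rm r}$ is a square integrable solution of Eq.~(\ref{At}) that vanishes for $t\le t_0$.

This solution is not zero. Indeed $Dw_{\rm s}=-r^{-2\Lambda}(\beta+o(1))$ and $\int_0r^{-2\Lambda}dr/r=\infty$, so $\|w_{\rm s}(t)\|_1=\infty$ whenever $\beta(t,\cdot)\not\equiv0$. On the other hand $\|w_{\rm r}(t)\|_1<\infty$. The same argument shows that linearly independent $\beta$ give linearly independent solutions. \done

\head{Proof of Theorem 2(c).} Now $\nu^2$ may have either sign. We use the symmetry to evolve in the radial direction. Put $\Phi=r^\sigma w(t,r)$, and let a prime denote $\partial/\partial L=-D$. By Eq.~(\ref{normal}) and the absence of a shift in Eq.~(\ref{metric}),
\begin{equation}\label{side}
w''=c^2\ddot w+\kappa^2\nu^2w+\gamma_1w'+\gamma_2\,c\,\dot w+\gamma_3w,\qquad c=\frac{F_3}{F_0}\,r^\kappa(1+\gamma_4),
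\end{equation}
with $\gamma_i\in\E$. (The coefficient of $\dot w$ is $c^2$ times a function that grows at most logarithmically, together with its derivatives.)

Take $t_*$ interior to $I$ with $\nu^2(t_*)<1$. Define a constant $b$ as the value at $t_*$ of $\kappa|\nu|$ if $\nu(t_*)\ne0$, and of $\kappa$ otherwise. In each case $|\kappa^2\nu^2+b^2|/b<2\kappa$ at $t_*$. So there are a number $\alpha$ and an interval $J_0=[t_0,t_1]$ about $t_*$ with
\[
\sup_{J_0}|\kappa^2\nu^2+b^2|/b<2\alpha<2\inf_{J_0}\kappa .
\]
At $r=\rho$ prescribe $w=0$ and $w'=\beta(t)$, where $\beta$ is smooth, positive on $(t_*,t_*+\tau)$, and zero elsewhere. Solve the hyperbolic equation (\ref{side}) toward $r=0$. Since $\int_0^\rho\sup_tc\,dr/r\to0$ with $\rho$, the support stays in the interior of $J_0$ if $\rho$ and $\tau$ are small.

Let $w_j=\partial_t^jw$ and $G_j=\int(w_j'^2+c^2\dot w_j^2+b^2w_j^2)\,dt$. Differentiate Eq.~(\ref{side}) $j$ times in $t$, multiply by $w_j'$, and integrate by parts in $t$. Using $\dot c\in\E$ and $(c^2)'\le0$ for small $r$, we find for some $\delta>0$
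\[
G_j'\le\Big(\sup_{J_0}\frac{|\kappa^2\nu^2+b^2|}b+C_jr^\delta\Big)G_j+C_jG_j^{1/2}\sum_{i<j}G_i^{1/2}.
\]
By induction $G_j\le C_jr^{-2\alpha}$, and hence $\sup_tw_j^2\le C_jr^{-2\alpha}$. Since $u^2d^3x\asymp r^{2\kappa}w^2\,(dr/r)\,\theta^1\theta^2$ and $\alpha<\inf\kappa$, all time derivatives of $u$ are square integrable, uniformly in $t$.

For $t\le t_*$ the Cauchy data on $r=\rho$ vanish, so $w$ extends smoothly by zero to the rest of $\Sigma$. This is a square integrable solution on $[t_0,t_*]\times\Sigma$ with zero data at $t_0$. Suppose it vanished identically. Then, for $t\ge t_*$ and $r\le\rho$, $w$ would solve the homogeneous Dirichlet problem with zero initial data. The local energy inequality would make it vanish near $(t_*,\rho)$, contradicting $w'=\beta$. \done

\section{Special cases}

\noindent(1) \emph{Conformally static spacetimes.} Suppose that in Eq.~(\ref{HKmetric}) $f$ and $S$ are powers of $r$ up to factors $C(1+\E)$, with $n<1/2$ and $n+m<1$. Then
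\[
p_0=\frac n{1-n},\qquad p_1=p_2=\frac m{1-n},
\]
and Eq.~(\ref{nu}) shows that $\nu^2-\frac14$ is exactly the coefficient of $x^{-2}$ in Eq.~(\ref{HKV}). So Theorem 2 recovers the classification of \cite{HK} in this range. It also extends that classification to massive fields, for which the equation does not in general separate.

The spacetimes of Fonarev \cite{Fonarev} have $n=\alpha/2$ and $m=(1-\alpha)/2$, with $\alpha^2\le3/4$. Those of Husain, Martinez, and N\'u\~nez (HMN) \cite{HMN} have $\alpha=\pm\sqrt3/2$, and the Roberts spacetime \cite{Roberts} has the exponents of $\alpha=0$. On any time interval that avoids their cosmological singularities, these spacetimes are healed, for every mass, if and only if
\begin{equation}\label{fon}
\xi\ge2\,\frac{1-\alpha}{1+\alpha}.
\end{equation}
For $\xi\ge0$ the conclusion is unchanged by nonspherical, time-dependent perturbations $\gamma_{00},\gamma_{ij}\in\E$.

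The massless threshold (\ref{fon}) is given in \cite{HK}. The preprint version of that paper also states that conformal coupling heals none of these spacetimes, and this statement needs an exception. The right side of Eq.~(\ref{fon}) is at most $1/6$ when $\alpha\ge11/13$. In particular the HMN spacetime with $\alpha=\sqrt3/2$ has threshold $14-8\sqrt3<1/6$, and is healed by a conformally coupled field.

\medskip
\noindent(2) \emph{Spacetimes obeying the dominant energy condition.} This condition implies $G_{00}\ge G_{33}$. By Lemma 1, $S_\perp(1-p_0-S_\perp)\ge0$, and so $0\le S_\perp\le1-p_0$ at every point of the singularity. For minimal coupling,
\[
\nu=\frac{1-p_0-S_\perp}{2(1-p_0)}
\]
is therefore smooth and lies in $[0,\frac12]$. Theorem 2(b) gives the following.

\head{Corollary.} \emph{Every spacetime of the form (\ref{metric}) that obeys the dominant energy condition near the singularity is quantum mechanically singular for minimally coupled fields of every mass.}
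\medskip

\noindent This extends the theorem of Blau, Frank, and Weiss \cite{BFW}, for $p_1,p_2<1$, to spacetimes that are neither static nor spherically symmetric.

\medskip
\noindent(3) \emph{Vacuum and scalar field singularities.} Kasner singularities in vacuum, or supported by a massless scalar field, have $P=1$. Then
\[
\nu^2=\frac{\xi\,(1-Q)}{(1-p_0)^2}.
\]
In vacuum $Q\equiv1$, so $\nu\equiv0$ and no mass or coupling heals the singularity. If $Q<1$ everywhere and $\xi\ge0$, the singularity is healed if and only if
\[
\xi\ge\max_{I\times Y}\frac{(1-p_0)^2}{1-Q}.
\]
For conformal coupling this condition reads $(p_1-p_2)^2\le(1-p_0)(15p_0-11)$ at every point. It requires $p_0\ge11/15$, and anisotropy works against it.

\medskip
\noindent(4) \emph{An exact solution with time-dependent exponents.} Let $Y$ be a torus and
\[
ds^2=e^{2\omega}(-dt^2+dr^2)+r\,(dy_1^2+dy_2^2).
\]
For this family \cite{TT}, the Einstein-scalar equations $R_{\mu\nu}=2\phi_{,\mu}\phi_{,\nu}$ reduce to
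\[
\phi_{tt}=\phi_{rr}+\frac{\phi_r}r,\qquad \omega_r=r(\phi_r^2+\phi_t^2)-\frac1{4r},\qquad \omega_t=2r\phi_r\phi_t .
\]
They are solved by
\[
\phi=t\log r,\qquad \omega=\left(t^2-\tfrac14\right)\log r+\tfrac12r^2\left(\log^2r-\log r+\tfrac12\right).
\]
This metric has the form (\ref{metric}), with $q_0=t^2-\frac14$, $q_1=q_2=\frac12$, and $q_3=t^2+\frac34$. Causal curves have $|dr/dt|\le1$, so the condition at infinity holds. Equation (\ref{nu}) gives $\nu^2=2\xi t^2$.

By parts (a) and (c) of Theorem 2, the singularity is healed on a time interval exactly when $2\xi t^2\ge1$ throughout it. A conformally coupled field evolves uniquely up to $t=-\sqrt3$ and again after $t=\sqrt3$, but on no interval in between. A single singularity can thus pass from the LP to the LC case and back as it evolves.

\section{Conclusions}

We have extended the Horowitz--Marolf test to dynamical spacetimes and applied it to timelike singularities with variable Kasner exponents. The singularity is healed when
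\[
(P-1)^2+4\xi\,(2P-P^2-Q)\ge4(1-p_0)^2
\]
at every point. Under the hypotheses of Theorem 2(b) or 2(c), failure at a single point destroys uniqueness. The mass, the rates of change of the exponents, and the subleading terms of the metric play no part.

Within this class, the proofs also answer the question of why some singularities are healed and others are not. Each point of the singularity has two local behaviors, $r^{\sigma\pm\kappa\nu}$. Where the stronger one is square integrable, its amplitude can be prescribed freely as a function of time and position, and the singularity emits waves that the initial data do not determine. Where it is not, square integrability forces enough decay to cut off the flux.

Some cases remain open. Without spatial symmetry we have not proved the converse when $\nu^2$ has no smooth nonnegative square root, and in particular when $\nu^2$ is negative somewhere. Our class omits null singularities and the range $p_a\ge1$, both of which are discussed in \cite{HK} for the metrics (\ref{HKmetric}). It also omits metrics with a shift or with Kasner axes that rotate in time, for which the logarithms in Eq.~(\ref{tder}) can become negative powers of $r$. Treating these would be the next step toward testing more general timelike singularities, such as those constructed by Klinger \cite{Klinger}.

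\end{document}
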